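# Tracking Paths and Fault Tolerant Feedback Vertex Set: the Best Approximation Factor to Within One Half

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Tracking Paths we place as few trackers as possible on the vertices of a graph so that every $s$-$t$ path is identified by the sequence of trackers on it. We give a $3$-approximation algorithm, improving the factor $4$ of Blažej et al. We also prove that, under the Unique Games Conjecture, every factor below $5/2$ is NP-hard. Even without weights, the problem is therefore strictly harder to approximate than Vertex Cover and Feedback Vertex Set.

For unweighted $r$-Fault Tolerant Feedback Vertex Set with $r\ge 2$, we prove hardness below $r+\frac1{r+1}$ and achieve the factor $r+\frac1{r+1}+\frac12$. The algorithm is polynomial also when $r$ is part of the input. For both problems the best possible factor is thus located in an interval of length $1/2$. Its exact value remains open.

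## 1 Introduction

Let $G$ be a simple undirected graph with a source $s$ and a target $t$. A set $T\subseteq V(G)$ is a *tracking set* if no two distinct $s$-$t$ paths visit the same vertices of $T$ in the same order. We study the problem in its original, unweighted form.

> **Tracking Paths**
> **Input:** A graph $G$ and distinct vertices $s,t$.
> **Output:** A tracking set of minimum size.

**Known results.** Banik, Katz, Packer and Simakov [2] introduced the version for shortest paths. The version above is NP-hard [3]. Eppstein et al. [9] gave a $4$-approximation for planar graphs and asked for a constant factor in general graphs, where Goodrich et al. [11] obtained $O(\log \mathrm{OPT})$. Blažej, Choudhary, Knop, Křišťan, Suchý and Valla [4] answered the question with the factor $4$, and with the factor $6$ for weighted graphs.

The algorithm of [4] loses a factor $2$ twice, and the two losses add up. It first computes a feedback vertex set. It then rounds a linear program in which each constraint asks to hit one of two paths of the remaining forest. Each step alone resembles Vertex Cover, so one may hope that a single rounding achieves the factor $2$. We show that the two steps can share part of their cost, but not all of it.

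**Theorem 1.** *Tracking Paths has a polynomial-time $3$-approximation algorithm. Under the Unique Games Conjecture (UGC), it is NP-hard to approximate within any constant factor smaller than $5/2$.*

A proof of Khot's conjecture [13] has been given in a recent preprint [17]. We keep it as an explicit hypothesis and use it only through the theorem of Khot and Regev [14].

**Fault tolerant feedback vertex sets.** The same methods apply to a problem of Misra [16].

> **$r$-Fault Tolerant Feedback Vertex Set**
> **Input:** A graph $G$ in which every cycle has more than $r$ vertices.
> **Output:** A smallest set containing at least $r+1$ vertices of every cycle.

Misra gave a $3$-approximation for $r=1$. Blažej et al. [4] obtained the factor $r+2$ in time $n^{O(r)}$ and asked about the case where $r$ grows with the input.

**Theorem 2.** *For $r\ge2$, $r$-Fault Tolerant Feedback Vertex Set has an $\left(r+\frac1{r+1}+\frac12\right)$-approximation algorithm that is polynomial even if $r$ is part of the input. Under UGC, for each fixed $r\ge 2$ it is NP-hard to approximate within any constant factor smaller than $r+\frac1{r+1}$. For $r\ge3$ the reduction is randomized.*

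**Techniques.** The algorithm chooses the feedback vertex set after seeing a fractional solution $\boldsymbol x$. Rounding in the forest spends at least $2x_v$ per vertex $v$, and this amount is saved when $v$ is deleted beforehand. Thus $v$ has a discounted price of at most $1-2x_v$. We show that a greedy procedure breaks all cycles at a total discounted price of at most $\sum_v x_v$.

The lower bound starts from a single long cycle. Two antipodal trackers, rotated at random, hit an arc slightly shorter than a quarter of the cycle with probability almost $1/2$. Hitting all such arcs takes five trackers. We link many cycles so that a hidden solution needs only about half of the arcs of each cycle, while an efficient algorithm must hit all arcs of almost every cycle.

**Related work.** The idea of splitting a cycle into a few forest paths and hitting one of large fractional value comes from [4]. Feedback Vertex Set has a $2$-approximation [1]. The density inequalities we use are due to Chudak et al. [8], and their form for arbitrary subgraphs is studied in [7]. We solve the relaxation by the round-or-cut method of Carr et al. [6]. Our use of the long code follows the general principle of Kumar et al. [15] that integrality gaps of covering problems can be turned into hardness.

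**Preliminaries and Notations.** A *feedback vertex set* (fvs) meets every cycle. For a graph $H$ with $c$ components, let $\rho(H)=|E(H)|-|V(H)|+c$. Let $\nu(H)$ be the maximum number of vertex-disjoint cycles of $H$. For a vector $\boldsymbol x$ and a vertex set or subgraph $A$, we write $x(A)$ for the sum of $x_v$ over the vertices of $A$. We write $[n]=\{1,\dots,n\}$.

## 2 Hitting Cycles and Heavy Paths

Let $T$ be an fvs of $G=(V,E)$, and let $H$ be a connected subgraph with at least one edge. The incidence vector $\boldsymbol x$ of $T$ satisfies the *density inequality*
$$\sum_{v\in V(H)}(\deg_H(v)-1)\,x_v\ \ge\ \rho(H). \tag{1}$$
Indeed, if $H\setminus T$ is nonempty, it has at most $|V(H)\setminus T|-1$ edges, and every other edge of $H$ has an end in $T$. Rearranging gives (1). If $V(H)\subseteq T$, the left side equals $2|E(H)|-|V(H)|\ge\rho(H)$.

### 2.1 Feedback Vertex Sets at a Discount

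**Lemma 1.** *Let $\boldsymbol x\in[0,1]^V$ be rational, and put $p_v=\max\{0,1-2x_v\}$. In polynomial time one can find either an inequality (1) violated by $\boldsymbol x$, or an fvs $X$ with*
$$p(X)\le\min\Big\{x(V),\ \tfrac12x(V)+\nu(G)\Big\}.$$

*Proof.* The *core* of a graph is obtained by deleting all bridges and then all isolated vertices. It has the same cycles and the same value of $\rho$, and its components are $2$-edge-connected. Call a vertex *branching* if it has degree at least $3$ in the current graph.

Put all vertices with $p_v=0$ into $X$, and let $G_0$ be the core of the remaining graph. If a component of $G_0$ violates (1), return it. Otherwise run two phases, starting from $G_0$.

1. While a branching vertex exists, choose one with the smallest $p_v$. Add it to $X$, delete it, and take the core.
2. The remaining graph is a disjoint union of cycles. From each cycle, add a vertex with the smallest $p_v$ to $X$.

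The result is an fvs. We bound its price one threshold at a time.

Let $c$ be the number of components of $G_0$, and put $e(v)=\deg_{G_0}(v)-2\ge0$. A component $H$ of $G_0$ has $\rho(H)=1+\frac12\sum_{v\in V(H)}e(v)$. Hence (1) can be rewritten as
$$x(H)\ge1+\tfrac12\sum_{v\in V(H)}e(v)p_v.$$
For $\tau\in(0,1)$ and a subgraph $H$ of $G_0$, let $E_\tau(H)$ be the sum of $e(v)$ over the vertices of $H$ with $p_v>\tau$. Summing over the components gives
$$x(V)\ \ge\ \int_0^1\Big(c+\tfrac12E_\tau(G_0)\Big)\,d\tau. \tag{2}$$
Put $X_\tau=\{v\in X: p_v>\tau\}$, so that $p(X)=\int_0^1|X_\tau|\,d\tau$. By (2), it suffices to prove that for every $\tau$,
$$|X_\tau|\le c+\tfrac12E_\tau(G_0)\qquad\text{and}\qquad |X_\tau|\le\tfrac14E_\tau(G_0)+\nu(G). \tag{3}$$

Let $G_\tau$ be the current graph at the first moment of Phase 1 when no branching vertex has $p_v\le\tau$. All vertices chosen before that moment have $p_v\le\tau$, so $X_\tau\subseteq V(G_\tau)$. Fix a component $H$ of $G_\tau$. All its branching vertices have $p_v>\tau$, and therefore
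$$\rho(H)-1=\tfrac12\sum_{v\in V(H)}(\deg_H(v)-2)\le\tfrac12E_\tau(H). \tag{4}$$

Suppose that Phase 1 chooses $a$ vertices of $H$ and Phase 2 chooses $b$. Deleting a vertex of degree $q\ge3$ from a $2$-edge-connected graph leaves at most $\lfloor q/2\rfloor$ components. It thus decreases $\rho$ by at least $q-\lfloor q/2\rfloor\ge2$. Consequently
$$2a+b\le\rho(H),\qquad b\le\nu(H).$$
Since $\nu(H)\ge1$, these inequalities and (4) give
$$a+b\le\frac{\rho(H)+b}{2}\le\frac{\rho(H)-1}{2}+\nu(H)\le\tfrac14E_\tau(H)+\nu(H).$$
Summing over $H$ proves the second bound in (3).

For the first bound, we show that $|X_\tau\cap V(H)|\le\frac12E_\tau(H)$ unless $H$ is a cycle that forms a whole component of $G_0$. Those exceptional cycles contribute at most $c$ in total.

- If $H$ is not a cycle, then $a\ge1$. Hence $a+b\le\rho(H)-1$, and (4) applies.
- If $H$ is a cycle, then $X$ contains only one of its vertices, and that vertex has the smallest price on $H$. If it lies in $X_\tau$, every vertex of $H$ has $p_v>\tau$. The component of $G_0$ that properly contains $H$ is $2$-edge-connected, so it contains a chord of $H$ or two edges leaving $H$. Thus $E_\tau(H)\ge2$.

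This proves (3). ∎

### 2.2 Heavy Paths in Forests

Fix an integer $d\ge2$. Call a path $P$ *heavy* if $x(P)\ge1/d$. A single vertex counts as a path. The next lemma is the standard greedy argument for vertex multicut in trees [5, 4].

**Lemma 2.** *In a forest $F$, a set $Y$ that meets all heavy paths and satisfies $|Y|\le d\cdot x(F)$ can be found in polynomial time.*

*Proof.* Root every tree. The *top* of a path is its vertex closest to the root. While a heavy path remains, choose one whose top $v$ is deepest. Add $v$ to $Y$, and delete $v$ together with its descendants.

By the choice of $v$, every heavy path destroyed in this step contains $v$. The chosen paths are pairwise disjoint, and each has value at least $1/d$. ∎

### 2.3 The Rounding Algorithm

Both of our problems have the following form. There is an implicitly given family of *obstructions* $(C,A)$, where $C$ is a cycle, $A\subseteq V(C)$ and $|A|\le d$. A *solution* is a vertex set that meets $V(C)\setminus A$ for every obstruction.

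**Lemma 3.** *Let $d\ge2$. Suppose that a solution exists and that every solution is an fvs. Suppose also that, given an fvs, one can in polynomial time either confirm that it is a solution or find an obstruction that it misses. Then one can find in polynomial time a solution of size at most*
$$d\cdot\mathrm{OPT}+\min\Big\{\mathrm{OPT},\ \tfrac12\mathrm{OPT}+\nu(G)\Big\}.$$

*Proof.* For $K\in\{0,\dots,|V|\}$, let $\mathcal P_K\subseteq[0,1]^V$ be defined by $x(V)\le K$, all inequalities (1), and
$$x(V(C)\setminus A)\ge1\quad\text{for every obstruction }(C,A). \tag{5}$$
The polytope $\mathcal P_{\mathrm{OPT}}$ contains the incidence vector of an optimal solution.

We describe a procedure that takes a rational point $\boldsymbol x$ and returns either a violated inequality of $\mathcal P_K$ or a solution. First check that $\boldsymbol x\in[0,1]^V$ and $x(V)\le K$. Then apply Lemma 1. If no violation is found, apply Lemma 2 to $G\setminus X$ and put $S=X\cup Y$. Since $d\ge2$,
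$$
\begin{aligned}
|S|&\le|X|+d\cdot x(V\setminus X)=d\cdot x(V)+\sum_{v\in X}(1-dx_v)\\
&\le dK+p(X)\le dK+\min\{K,\ K/2+\nu(G)\}.
\end{aligned}
$$

If $S$ is a solution, return it. Otherwise find an obstruction $(C,A)$ with $S\cap V(C)\subseteq A$. The set $A$ is nonempty because $S$ is an fvs. Hence $C\setminus A$ consists of at most $d$ paths of $G\setminus S$. None of them is heavy, so $\boldsymbol x$ violates (5) for $(C,A)$.

Run the ellipsoid method for rational polyhedra [12] on $\mathcal P_K$, with this procedure in place of a separation oracle. All inequalities have integer coefficients of polynomial size. In polynomial time, the run therefore either produces a solution or proves that $\mathcal P_K$ is empty. The latter is impossible for $K=\mathrm{OPT}$. We try every $K$ and return the smallest solution found. ∎

## 3 Ring Graphs

This section constructs the instances used in both lower bounds. We start from the reduction of Khot and Regev, and we need the explicit form of its completeness case.

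**Theorem 3 (Khot and Regev [14]).** *Assume UGC. Let $d\ge2$ be an integer, and let $0<\beta<1-1/d$ and $\delta>0$ be rational. There is an integer $R$ for which the following problem is NP-hard. The input is a hypergraph on a vertex set $U\times2^{[R]}$, with nonempty edges of size at most $d$ and vertex weights*
$$\mu(u,F)=\beta^{|F|}(1-\beta)^{R-|F|}/|U|.$$
*The task is to distinguish between two cases.*

- ***Yes:** There are $U_0\subseteq U$ with $|U_0|\ge(1-\delta)|U|$ and $\lambda\colon U_0\to[R]$ such that $\{(u,F):u\in U_0,\ \lambda(u)\in F\}$ contains no edge.*
- ***No:** Every vertex set of weight at least $\delta$ contains an edge.*

We may assume that the hypergraph has an edge. Throughout the section, fix integers $d,k\ge2$ and a rational $\varepsilon\in(0,1)$. Put
$$\ell=\lceil4/\varepsilon\rceil,\qquad m=d(\ell+1)+1,\qquad L=km,\qquad\delta=\frac{\varepsilon}{2L}.$$

### 3.1 Rings and Patterns

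A *ring* is a cycle $v_0,g_0,v_1,g_1,\dots,v_{L-1},g_{L-1}$, with indices modulo $L$. The vertices $g_i$ are its *inner vertices*, and they will have degree two in the final graph. There are two paths in the ring between $v_j$ and $v_{j+\ell}$. The *short arc* $A_j$ is the one through $g_j,\dots,g_{j+\ell-1}$, and the other is the *long arc*. Both arcs include their ends.

**Observation 1.** *A set that meets all short arcs of a ring contains at least $kd+1$ of its vertices.*

*Proof.* Each vertex lies on at most $\ell+1$ short arcs, and there are $L>kd(\ell+1)$ of them. ∎

We define a set $\Omega$ of $m+4$ *states*. Each state has a *pattern*, which is a set of inner vertices.

- There are $m$ *regular* states $a\in\mathbb Z_m$. The pattern of $a$ is $\{g_i:i\equiv a\pmod m\}$, of size $k$.
- There are four *full* states. Each has the pattern $\{g_i:0\le i<L,\ \ell\mid i\}$, whose size $\lceil L/\ell\rceil$ lies between $k$ and $3kd$.

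A long arc contains $L-\ell\ge m$ consecutive inner vertices, so every pattern meets every long arc. A given short arc is met by the patterns of all full states and of exactly $\ell$ regular states. A uniformly random state therefore misses it with probability
$$\beta=\frac{m-\ell}{m+4}.$$
We have $\beta<1-1/d$, because $d(\ell+4)-(m+4)=3d-5>0$.

Take an instance of Theorem 3 with these $d$, $\beta$ and $\delta$. A *type* is a pair $(u,\omega)\in\mathcal Y=U\times\Omega^R$. For each $j\in\mathbb Z_L$ define
$$\phi_j(u,\omega)=\big(u,\ \{i\in[R]:\text{the pattern of }\omega_i\text{ misses }A_j\}\big).$$
The map $\phi_j$ sends the uniform distribution on $\mathcal Y$ to $\mu$.

A *conflict* is a tuple $(j;y_1,\dots,y_d)$ such that the set $\{\phi_j(y_1),\dots,\phi_j(y_d)\}$ is an edge of the hypergraph. The types $y_i$ need not be distinct. The number $M$ of conflicts is polynomial.

### 3.2 Linking the Rings

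Joining rings along all conflicts would create unwanted short cycles. We therefore take many rings of each type and join them sparsely.

**Lemma 4.** *In polynomial time one can construct an integer $N$ of polynomial magnitude and, for every conflict $(j;y_1,\dots,y_d)$, a family of* links*. Each link is a $d$-element set $\{(y_1,a_1),\dots,(y_d,a_d)\}\subseteq\mathcal Y\times[N]$, and the following hold.*

1. *The incidence graph between $\mathcal Y\times[N]$ and the links of all conflicts has no cycle of length at most $2d$.*
2. *For every conflict and all sets $B_1,\dots,B_d\subseteq[N]$ of size at least $\delta N$, some link of this conflict has $a_i\in B_i$ for all $i$.*

*For $d=2$ the construction is deterministic. For $d\ge3$, property 1 always holds and property 2 holds with probability at least $4/5$.*

*Proof.* Let $d=2$. Take the smallest prime $q>\max\{M,4\delta^{-4}\}$, put $N=q^3$, and identify $[N]$ with $\mathbb F_q^3$. Assign distinct elements $c\in\mathbb F_q$ to the conflicts. The links of the conflict $c$ are all two-element sets $\{(y_1,a),(y_2,b)\}$ with $\langle a,b\rangle=c$. Such a set determines $c$, so no two links coincide. This gives property 1.

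For a nontrivial additive character $\chi$ of $\mathbb F_q$, Cauchy–Schwarz and orthogonality give Lindsey's bound
$$\Big|\sum_{a\in B_1,\,b\in B_2}\chi(\langle a,b\rangle)\Big|\le\sqrt{|B_1||B_2|N}\le N^{3/2}.$$
Thus at least $\delta^2N^2/q-N^{3/2}$ pairs in $B_1\times B_2$ have inner product $c$. This exceeds $N$, since $\delta^2\sqrt q>2$. So one such pair has $a\ne b$, and property 2 follows.

For $d\ge3$ we use the deletion method, as in Erdős and Hajnal [10]. Put $h=\lceil16d\delta^{-d}\rceil$ and $N=10d(Mhd^2)^d$. For each conflict, sample $hN$ independent uniform tuples from $[N]^d$.

For a fixed conflict and fixed sets $B_i$, the expected number of samples in $B_1\times\dots\times B_d$ is at least $16dN$. By the Chernoff bound, this number is below $8dN$ with probability at most $e^{-2dN}$. The union bound over all conflicts and sets is $M2^{dN}e^{-2dN}\le1/10$.

The expected number of samples with a repeated element is at most $Mhd^2$. For $2\le i\le d$, the expected number of incidence cycles of length $2i$ is at most
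$$(MhN)^id^{2i}N^{-i}=(Mhd^2)^i.$$
By Markov's inequality, with probability at least $9/10$ there are at most $N$ such defects in total. Delete one sample for each defect. This always ensures property 1. Property 2 holds whenever neither of the two bad events occurs. ∎

Create a ring for every element of $\mathcal Y\times[N]$. Consider a link of a conflict with index $j$, and order its rings arbitrarily as $W_1,\dots,W_d$. Add $d$ new vertices $z_1,\dots,z_d$, called *hubs*. Join $z_i$ to the vertex $v_{j+\ell}$ of $W_i$ and to the vertex $v_j$ of $W_{i+1}$, where $W_{d+1}=W_1$. These hubs and the $d$ short arcs $A_j$ form the *link cycle*.

Call the resulting graph $G^\circ$, and number its hubs $1,\dots,M_0$.

### 3.3 Sharing the Hubs

The intended solution contains all hubs, so their number must be negligible. We achieve this by taking many copies of $G^\circ$ that share hubs. Put
$$D=2\lceil M_0/\varepsilon\rceil,\qquad Q=2M_0(DM_0)^d,\qquad K=QD/2.$$
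Take disjoint sets $Z_1,\dots,Z_{M_0}$, each of $Q$ new hubs. Insert $K$ copies of $G^\circ$ one at a time, identifying the $i$-th hub of each copy with a vertex of $Z_i$.

Let $J$ be the incidence graph between the hubs and the copies inserted so far. For the next copy, choose hubs that have degree less than $D$ in $J$ and are pairwise at distance at least $2d$ in $J$. They can be chosen greedily, for two reasons:

- Fewer than $Q/2$ vertices of $Z_i$ have degree $D$.
- Each hub already chosen for this copy excludes at most $(DM_0)^d$ hubs, which is fewer than $Q/2$ in total.

Thus $J$ never acquires a cycle of length at most $2d$.

The final graph $G$ is the *ring graph*. It is simple and has polynomial size. Let $n$ be its number of rings. The number of hubs is $M_0Q\le\varepsilon K\le\varepsilon n$.

**Lemma 5.** *Let $C$ be a cycle of $G$ that is not a ring and has at most $d$ hubs. Then $C$ consists of the $d$ hubs of one link in one copy, together with the corresponding short or long arc in each ring of that link.*

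*Proof.* Contract each ring to a vertex. This gives a simple bipartite graph, in which $C$ becomes a nonempty closed trail. Let $C'$ be a cycle contained in that trail.

All rings of $C'$ lie in one copy. Otherwise some hub of $C'$ has its two neighbours on $C'$ in different copies. The rest of $C'$ yields a walk in $J$ between these copies that avoids this hub. Then $J$ has a cycle of length at most $2d$, a contradiction.

Within this copy, every hub of $C'$ belongs to a unique link. Suppose that the two hubs next to some ring of $C'$ belong to different links. The same argument then gives a cycle of length at most $2d$ in the incidence graph of Lemma 4, again a contradiction.

Hence all hubs of $C'$ belong to one link, and $C'$ is its contracted link cycle. This cycle already has $d$ hubs, so it is the entire trail. ∎

**Lemma 6.** *In the Yes case, $G$ has a vertex set $T$ with $|T|\le(k+7\varepsilon kd)n$ such that:*

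1. *$T$ consists of all hubs and of at least $k$ inner vertices of each ring;*
2. *every cycle that is not a ring and has at most $d$ hubs contains exactly $d$ hubs and an inner vertex of $T$.*

*Proof.* Give a ring of type $(u,\omega)$ the state $\omega_{\lambda(u)}$ if $u\in U_0$, and a full state otherwise. Let $T$ consist of the hubs and the patterns of these states. The fraction of rings in a full state is at most $4/(m+4)+\delta\le2\varepsilon$. Hence
$$|T|\le kn+2\varepsilon\cdot3kd\,n+\varepsilon n\le(k+7\varepsilon kd)n.$$

Let $C$ be a cycle as in item 2. By Lemma 5 it follows a link, which belongs to some conflict $(j;y_1,\dots,y_d)$. Suppose that $T$ misses $A_j$ in all $d$ rings of this link. Then each $\phi_j(y_i)$ has the form $(u,F)$ with $u\in U_0$ and $\lambda(u)\in F$. These vertices form an edge, contrary to the Yes case.

So in one ring of the link the pattern meets the short arc. It also meets the long arc, as every pattern does. The cycle $C$ uses one of these two arcs. ∎

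**Lemma 7.** *In the No case, suppose that property 2 of Lemma 4 holds. Then every set $T$ containing a non-hub vertex of each link cycle satisfies $|T|\ge(1-\varepsilon)(kd+1)n$.*

*Proof.* Suppose that $T$ is smaller. By Observation 1, more than $\varepsilon n$ rings have a short arc disjoint from $T$. By averaging, there are a copy of $G^\circ$ and an index $j$ such that $T$ misses $A_j$ in at least an $\varepsilon/L=2\delta$ fraction of the rings of that copy. Call these rings *open*.

Call a type *open* if at least $\delta N$ of its rings in this copy are open. At least a $\delta$ fraction of the types are open. Their image under $\phi_j$ has weight at least $\delta$, so it contains an edge.

Hence there is a conflict $(j;y_1,\dots,y_d)$ consisting of open types. By Lemma 4, one of its links consists of open rings. Its link cycle contains no non-hub vertex of $T$, a contradiction. ∎

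## 4 Approximate $r$-Fault Tolerant Feedback Vertex Set

We now prove Theorem 2.

### 4.1 Hardness

Build the ring graph with $d=r$ and $k=r+1$. By Lemma 5, each of its cycles has more than $r$ vertices.

In the Yes case, the set $T$ of Lemma 6 is a solution. It has at least $r+1$ vertices on each ring. Every other cycle contains either at least $r+1$ hubs, or $r$ hubs and an inner vertex of $T$. Thus
$$\mathrm{OPT}\le(1+7\varepsilon r)(r+1)n.$$

A link cycle has only $r$ hubs, so every solution contains one of its non-hub vertices. In the No case, Lemma 7 gives
$$\mathrm{OPT}\ge(1-\varepsilon)\big(r(r+1)+1\big)n.$$
The ratio of the two bounds tends to $r+\frac1{r+1}$ as $\varepsilon\to0$.

For $r=2$ the reduction is deterministic. For $r\ge3$ it can fail only in the No case, with probability at most $1/5$. Under UGC, a better approximation would then give $\mathrm{NP}\subseteq\mathrm{coRP}$, and hence $\mathrm{NP}=\mathrm{ZPP}$.

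### 4.2 Computation of an Approximate Solution

Take as obstructions all pairs $(C,A)$ with $A\subseteq V(C)$ and $|A|\le r$. The solutions are exactly the $r$-fault tolerant feedback vertex sets, and $V(G)$ is one of them.

To test a set $S$, find a cycle $C$ with the fewest vertices of $S$. This takes one shortest path computation per edge. If $|S\cap V(C)|\le r$, then $(C,S\cap V(C))$ is a missed obstruction. The running time does not depend on $r$.

Every solution has $r+1$ vertices on each of $\nu(G)$ disjoint cycles, so $\nu(G)\le\mathrm{OPT}/(r+1)$. Lemma 3 with $d=r$ returns a solution of size at most
$$\Big(r+\frac12+\frac1{r+1}\Big)\mathrm{OPT}.$$
This completes the proof of Theorem 2. ∎

## 5 Approximate Tracking Set

Two vertices $a,b$ of a cycle $C$ form a *local $s$-$t$ pair* if there are vertex-disjoint paths from $s$ to $a$ and from $b$ to $t$ that meet $C$ only in $a$ and $b$, respectively. This condition can be tested in polynomial time [4]. We use the following known facts.

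**Lemma 8 (Banik et al. [3]; see also [9, 4]).**

1. *A set $T$ is a tracking set if and only if it meets $V(C)\setminus\{a,b\}$ for every cycle $C$ and every local $s$-$t$ pair $a,b$ of $C$.*
2. *The vertices and edges that lie on no $s$-$t$ path can be removed in polynomial time. In the remaining graph, every tracking set is an fvs.*

**Lemma 9.** *A tracking set of size at most $3\,\mathrm{OPT}$ can be found in polynomial time.*

*Proof.* Reduce the graph as in Lemma 8. Take as obstructions the pairs $(C,\{a,b\})$, where $a,b$ is a local $s$-$t$ pair of $C$.

An fvs $S$ can be tested as in [4]. The cycle of a missed obstruction has one or two vertices of $S$. Since $G\setminus S$ is a forest, the cycle is determined by these vertices and their neighbours on it. We can therefore list all such cycles in polynomial time and test every pair of their vertices. Lemma 3 with $d=2$ gives the bound. ∎

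For the lower bound, build the ring graph with $d=k=2$. Add two vertices $s$ and $t$, each adjacent exactly to the hubs. Call the result $G^+$. This construction is deterministic.

**Lemma 10.** *In the Yes case, $G^+$ has a tracking set of size at most $(2+29\varepsilon)n$. In the No case, every tracking set has size at least $5(1-\varepsilon)n$.*

*Proof.* In the Yes case, let $T^+=T\cup\{s,t\}$, where $T$ is given by Lemma 6. Since $2\le M_0Q\le\varepsilon n$, we have $|T^+|\le(2+29\varepsilon)n$.

Suppose that $T^+\cap V(C)\subseteq\{a,b\}$ for a cycle $C$ with a local $s$-$t$ pair $a,b$. An inner vertex of $C$ differs from $s$ and $t$ and has both of its edges on $C$, so it cannot be $a$ or $b$. Thus $C$ contains no inner vertex of $T$. In particular, $C$ is not a ring.

The cycle also avoids $s$ and $t$, because either of them, together with its two neighbouring hubs, would give three trackers on $C$. So $C$ is a cycle of the ring graph with at most two hubs. By Lemma 6 it contains an inner vertex of $T$, a contradiction. Hence $T^+$ is a tracking set.

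For the No case, the two hubs of a link cycle form a local $s$-$t$ pair, as both are adjacent to $s$ and $t$. Every tracking set therefore contains a non-hub vertex of each link cycle, and Lemma 7 applies with $kd+1=5$. ∎

Let $\operatorname{fvs}(G)$ denote the minimum size of an fvs of $G$. The hubs and one vertex from each ring form an fvs of $G^+$, so $\operatorname{fvs}(G^+)\le(1+\varepsilon)n$. The analysis in [4] gives a tracking set of size at most $2\,\mathrm{OPT}+2\operatorname{fvs}(G)$. Our instances show that an additive term of this kind is necessary.

**Theorem 4 (precise version of Theorem 1).** *Tracking Paths has a deterministic polynomial-time $3$-approximation algorithm. Assume UGC and $\mathrm P\ne\mathrm{NP}$, and let $\gamma\in(0,1)$. Then no polynomial-time algorithm always finds a tracking set of size at most*
$$\max\Big\{\big(\tfrac52-\gamma\big)\mathrm{OPT},\ \ 2\,\mathrm{OPT}+(1-\gamma)\operatorname{fvs}(G)\Big\}.$$

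*Proof.* The algorithm is Lemma 9. In the Yes case of Lemma 10, both displayed quantities are at most $(5-\gamma+O(\varepsilon))n$. For sufficiently small $\varepsilon$, this is less than $5(1-\varepsilon)n$. Such an algorithm would therefore distinguish the two cases of Theorem 3. ∎
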